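# Sharp homogenization rates for Stokes flow in perforated domains, for all sizes of holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact $L^2$ convergence rate of the velocity for the Stokes system in a bounded domain perforated by small periodic holes, in the Darcy, Brinkman and Stokes regimes. For holes of critical size in dimensions two and three, the rate is $\varepsilon^2$, where $\varepsilon$ was known. In the Darcy regime, the pressure converges at twice the previously known order. This includes non-dilute holes, for which we improve $\sqrt\varepsilon$ to the optimal rate $\varepsilon$. We also prove one operator-norm estimate that covers all regimes on Lipschitz domains.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $Q=(-\frac12,\frac12)^d$. The model hole $T$ is the closure of a Lipschitz domain, has connected complement, and satisfies $B_{1/16}\subset T\subset \overline B_{3/8}$. For $\varepsilon,\eta\in(0,1]$ and $z\in\mathbb Z^d$, put $Q_z=\varepsilon(z+Q)$. Take any index set with
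$$\{z:\operatorname{dist}(Q_z,\Omega^c)\ge\varepsilon\}\subset\mathcal I\subset\{z:Q_z\subset\Omega\},$$
and let $\Omega^\varepsilon=\Omega\setminus\bigcup_{z\in\mathcal I}\varepsilon(z+\eta T)$. This covers the conventions of both [JLP] and [Sh]. We study
$$-\Delta u^\varepsilon+\nabla p^\varepsilon=f,\quad \operatorname{div}u^\varepsilon=0\quad\text{in }\Omega^\varepsilon,\qquad u^\varepsilon\in H^1_0(\Omega^\varepsilon).$$

Functions in $H^1_0$ are extended by zero. We write $\|\cdot\|_E$ for the $L^2(E)$ norm, $\|\cdot\|=\|\cdot\|_\Omega$, and $\langle\cdot\rangle_E$ for an average. Pressures are measured by $\|p\|_*=\inf_{c\in\mathbb R}\|p-c\|_{\Omega^\varepsilon}$. Unless stated otherwise, constants depend only on $d,\Omega,T$.

With $L=\max(1,|\log\eta|)$, define
$$\kappa=\begin{cases}L^{-1/2},&d=2,\\ \eta^{(d-2)/2},&d\ge3,\end{cases}\qquad \sigma=\frac\varepsilon\kappa,\qquad \ell=\min(1,\sigma),\qquad 
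\rho=\begin{cases}\kappa^2,&d=2,3,\\ \eta^2L^{1/2},&d=4,\\ \eta^{d/2},&d\ge5.\end{cases}$$
The parameters $\kappa,\sigma$ are the usual ones. The new rate is $\rho$. In every dimension, $\rho/\kappa\to0$ as $\eta\to0$.

For $\xi\in\mathbb R^d$, let $W\xi$ minimize $\int_Q|\nabla w|^2$ among periodic solenoidal fields that vanish on $\eta T$ and have mean $\xi$. Define the symmetric matrix $M_\eta$ by $\kappa^2M_\eta\xi\cdot\xi=\int_Q|\nabla W\xi|^2$. Then
$$-\Delta W\xi+\nabla(q\cdot\xi)=\kappa^2M_\eta\xi\quad\text{in }\mathbb T^d\setminus\eta T,\tag{1.1}$$
where $q$ is zero in $\eta T$ and has mean zero. Thus $(\kappa^2M_\eta)^{-1}$ is the usual permeability matrix. Put
$$Z=W-\mathrm{Id},\qquad W^\varepsilon=W(\cdot/\varepsilon),\qquad Z^\varepsilon=Z(\cdot/\varepsilon),\qquad q^\varepsilon=\varepsilon^{-1}q(\cdot/\varepsilon).$$
The velocity correctors of [JLP] are the columns of $W^\varepsilon M_\eta^{-1}$.

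The limiting resistance matrix is $M=4\pi\,\mathrm{Id}$ for $d=2$. For $d\ge3$, $M\xi\cdot\xi$ is the Dirichlet energy of the decaying Stokes flow outside $T$ that equals $\xi$ on $T$.

### 1.2 Previous results

The limit equations are due to Tartar [T] for $\eta=1$ and to Allaire [A] for $\eta\to0$. To my knowledge, the best known rates in bounded domains are the following.

- **Dilute Darcy regime** ($\eta,\sigma\to0$). Jing, Lu and Prange [JLP, Theorem 1.2] obtain $\kappa+\sqrt\sigma$ for velocity and pressure, assuming that the limit velocity is in $W^{2,\infty}$. Recent work on a coupled model [PW] has the same velocity rate.
- **Critical and subcritical regimes** ($\sigma^{-2}\to\mu\in[0,\infty)$). The same theorem states the rate $\kappa+|\sigma^{-2}-\mu|$ for the corrected velocity in $H^1$, again under a $W^{2,\infty}$ assumption. This rate goes back to [A].
- **Non-dilute holes** ($\eta=1$). Shen [Sh] proved the rate $\sqrt\varepsilon$ for corrected velocity and pressure together, and showed that this combined estimate is sharp. Balazi, Allaire and Omnes [BAO] extended it to connected solids, and Lozinski [Lo] to rough data and geometry. The rate $\varepsilon$ is obtained in [Lo] only when there is no outer boundary.

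Higher-order models without an outer boundary are studied in [F, FJ].

### 1.3 New results

The first theorem assumes no relation between $\varepsilon$ and $\eta$. It uses explicit local linear operators $R$ and $\Pi$, constructed in Section 3. They are regularized versions of $u\mapsto W^\varepsilon u$ and $u\mapsto q^\varepsilon\cdot u$.

**Theorem 1 (all regimes).** Let $f\in L^2(\Omega)$, and let $u_B\in H^1_0(\Omega)$ be the solenoidal solution of $-\Delta u_B+\sigma^{-2}M_\eta u_B+\nabla p_B=f$. Then
$$\ell^{-2}\|u^\varepsilon-u_B\|+\ell^{-1}\|\nabla(u^\varepsilon-Ru_B)\|+\|p^\varepsilon-p_B-\Pi u_B\|_*\lesssim(\rho+\varepsilon\eta)\|f\|.\tag{1.2}$$
If $d\le3$ or $\sigma\le1$, then $\varepsilon\eta\lesssim\rho$, and for $\varepsilon\le\varepsilon_0(d,\Omega,T)$,
$$\sup_{\|f\|=1}\|u^\varepsilon-u_B\|\asymp\rho\,\ell^2.$$

Let $D$ be the interior of $\bigcup_{z\in\mathcal I}\overline{Q_z}$. Fix $\theta\in C_c^\infty(D;[0,1])$ with $|\nabla^j\theta|\le C_j\varepsilon^{-j}$ and $\theta=1$ wherever $\operatorname{dist}(\cdot,D^c)\ge\varepsilon/20$. Put
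$$\bar u=\sum_{z\in\mathcal I}\langle u\rangle_{Q_z}\mathbf 1_{Q_z},\qquad \zeta=\operatorname{dist}(\cdot,\Omega^c).$$

**Theorem 2 (critical and subcritical regimes).** Fix $\mu\ge0$ and $f\in L^2(\Omega)$. Suppose that the solenoidal solution $u_0\in H^1_0(\Omega)$ of $-\Delta u_0+\mu Mu_0+\nabla p_0=f$ belongs to $W^{1,\infty}$. Suppose also that $\gamma:=|\sigma^{-2}-\mu|\le1$. With constants depending also on $\mu$ and $f$,
$$\|u^\varepsilon-u_0-\theta Z^\varepsilon u_0\|_{H^1}+\|p^\varepsilon-p_0-\theta q^\varepsilon\cdot u_0\|_*\lesssim\rho+\gamma,\tag{1.3}$$
$$\|u^\varepsilon-W^\varepsilon u_0\|_{H^1}+\|p^\varepsilon-p_0-q^\varepsilon\cdot u_0\|_*\lesssim\rho+\gamma+\kappa\sqrt\varepsilon.\tag{1.4}$$
If $u_0\ne0$ and $\varepsilon$ is small enough, then
$$\|u^\varepsilon-u_0\|\asymp\rho+\gamma.\tag{1.5}$$

For the Darcy regime, let $(u_D,p_D)$ solve
$$M_\eta u_D+\nabla p_D=f,\quad\operatorname{div}u_D=0\quad\text{in }\Omega,\qquad u_D\cdot n=0\quad\text{on }\partial\Omega.$$
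Let $(u_D^0,p_D^0)$ solve the same problem with $M$ in place of $M_\eta$. The latter pair is the limit in [JLP].

**Theorem 3 (Darcy regime, dilute or not).** Let $\Omega$ be $C^{1,1}$, $\sigma\le1$ and $\|f\|_{H^1}\le1$. Let $u'$ be either $u_D$ or $u_D^0$. Then
$$\|\sigma^{-2}u^\varepsilon-u'\|\lesssim\rho+\sqrt\sigma,\tag{1.6}$$
$$\|p^\varepsilon-p_D\|_*\lesssim\sigma,\qquad\|p^\varepsilon-p_D^0\|_*\lesssim\sigma+\kappa^2,\tag{1.7}$$
$$\|\zeta\,(\sigma^{-2}u^\varepsilon-u_D-Z^\varepsilon\bar u_D)\|\lesssim\sigma.\tag{1.8}$$
Conversely,
$$\|p^\varepsilon-p_D\|_*\ge c\sigma\|u_D\|-C\sigma^{3/2}.\tag{1.9}$$
If $\|u'\|_{L^2(\partial\Omega)}\ge\tau>0$, then also
$$\|\sigma^{-2}u^\varepsilon-u'\|\ge c_\tau(\rho+\sqrt\sigma).\tag{1.10}$$

Estimate (1.8) shows that the $\sqrt\sigma$ error is confined to a neighbourhood of the boundary. Since $\varepsilon\|\nabla p_D\|\lesssim\sigma$, (1.7) also holds in $L^2(\Omega)/\mathbb R$ if $p^\varepsilon$ is extended to each hole by its fluid average on that cell.

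For $d=3$ and holes of size $\varepsilon\eta=\varepsilon^\alpha$, the $L^2$ rates compare as follows.

| Regime and quantity | Previous upper bound | Exact rate |
|---|---|---|
| $\alpha=1$, pressure | $\varepsilon^{1/2}$ | $\varepsilon$ |
| $1<\alpha<3$, velocity | $\varepsilon^{(\alpha-1)/2}+\varepsilon^{(3-\alpha)/4}$ | $\varepsilon^{\alpha-1}+\varepsilon^{(3-\alpha)/4}$ |
| $1<\alpha<3$, pressure | $\varepsilon^{(\alpha-1)/2}+\varepsilon^{(3-\alpha)/4}$ | $\varepsilon^{(3-\alpha)/2}$, against $p_D$ |
| $\alpha=3$, velocity | $\varepsilon$ | $\varepsilon^2$ |
| $\alpha>3$, velocity | $\varepsilon^{(\alpha-1)/2}+\varepsilon^{\alpha-3}$ | $\varepsilon^{\alpha-3}$ |

Sharpness is claimed only where a lower bound is stated. Connected solid structures are not treated.

**Method and credit.** The main step is a restriction operator that preserves divergence, as those of Tartar and Allaire do, and is also consistent with the Brinkman operator to order $\rho$. It uses smoothing as in [ZP] and skew-symmetric flux correctors as in [Sh, Lo]. Fourier analysis of dilute lattices goes back to Hasimoto [H]. The pressure estimate is an Aubin–Nitsche duality argument, in the spirit of [Su].

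We use the following standard facts: Bogovskii's right inverse of the divergence, Hardy's inequality, Stokes regularity in the interior and in balls, decay of exterior Stokes flows, and $H^2$ regularity for the conormal problem in $C^{1,1}$ domains. See [Ga, Gr].

## 2. The cell problem

Direct calculation gives
$$\sum_{0<|k|\le1/\eta}|k|^{-2}\asymp\kappa^{-2},\qquad\sum_{0<|k|\le1/\eta}|k|^{-4}\asymp\rho^2\kappa^{-4}\qquad(k\in\mathbb Z^d),\tag{2.1}$$
$$\kappa\eta\lesssim\eta^{d/2}\lesssim\rho,\qquad\kappa^2\lesssim\rho\lesssim\kappa,\qquad\rho^2\kappa^{-2}\lesssim\rho+\eta.\tag{2.2}$$
We use (2.2) and $\varepsilon\le\ell$ freely. Let $B=B(0,2\eta/5)$, and fix $\chi\in C_c^\infty(Q)$ equal to $1$ on $B_{9/20}$.

**Lemma 4.**

(a) One has
$$|\langle g\rangle_B-\langle g\rangle_Q|\lesssim\kappa^{-1}\|\nabla g\|_Q,\qquad|\langle g\rangle_B|\lesssim\rho\kappa^{-2}\|g\|_{H^2(B_{9/20})}.$$

(b) One has $\|g\|_B\lesssim\eta^{d/2}\kappa^{-1}\|g\|_{H^1(Q)}$. If $g=0$ on $\eta T$, then $\kappa\|g\|_Q\lesssim\|\nabla g\|_Q$.

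(c) There is a linear map $E:H^1(B)^d\to H^1_0(B)^d$ with $E\psi=\psi$ on $\eta T$ and
$$\|\nabla E\psi\|_B\lesssim\|\nabla\psi\|_B+\eta^{-1}\|\psi\|_B.$$
The last term can be dropped if $\langle\psi\rangle_B=0$. If $\operatorname{div}\psi=0$ on $\eta T$, then $E\psi$ is solenoidal.

*Proof.* (a) The Fourier coefficients $m_k$ of $\mathbf 1_B/|B|$ satisfy $|m_k|\le1$ and $\sum|m_k|^2\lesssim\eta^{-d}$. Split the frequencies at $|k|=1/\eta$ and use (2.1). The periodic $H^{-1}$ and $H^{-2}$ norms of this function are then $O(\kappa^{-1})$ and $O(\rho\kappa^{-2})$. Pair it with fixed cutoffs of $g-\langle g\rangle_Q$ and of $g$.

(b) Use (a) and Poincaré's inequality on $B$ and $Q$. If $g=0$ on $\eta T$, use also $|\langle g\rangle_B|\lesssim\eta^{1-d/2}\|\nabla g\|_B$.

(c) By scaling, take $\eta=1$. Choose $\chi_0\in C_c^\infty(B)$ equal to $1$ on $T$. Subtract from $\chi_0\psi$ the Bogovskii solution in $B\setminus T$ for the mean-free part of $\operatorname{div}(\chi_0\psi)$. The discarded mean is zero if $\operatorname{div}\psi=0$ on $T$. ∎

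Define $\Phi^k_{ij}=\Delta^{-1}(\partial_jZ_{ik}-\partial_iZ_{jk})$ and $h_k=\nabla\Delta^{-1}q_k$ on the torus. With summation over repeated indices,
$$\Phi^k_{ij}=-\Phi^k_{ji},\qquad\partial_j\Phi^k_{ij}=Z_{ik},\qquad\operatorname{div}h_k=q_k.$$

**Lemma 5.** For $|\xi|=1$:

(a) $M_\eta\xi\cdot\xi\asymp1$ and $|M_\eta-M|\lesssim\kappa^2$.

(b) $\|\nabla Z\xi\|_Q\asymp\|q\cdot\xi\|_Q\asymp\kappa$ and $\|Z\xi\|_Q\asymp\rho$.

(c) $\|\Phi\|_{H^1(Q)}+\|h_k\|_Q+\big\||y|(|\nabla Z|+|q|)\big\|_Q\lesssim\rho$.

(d) On $\overline Q\setminus B_{9/20}$, the functions $Z,q,\Phi$ and their derivatives of any fixed order are $O(\kappa^2)$.

The second estimate in (a) appears in [JLP] for $C^{1,\alpha}$ holes. We include a proof.

*Proof.* Write $w=W\xi$, $q_\xi=q\cdot\xi$ and $A=\kappa^2M_\eta$. Let $(G,\Theta)$ be the mean-zero periodic Stokes fundamental solution. On $\overline Q$ it differs from the free-space one by smooth functions.

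*Step 1: energy.* Lemma 4(b) gives $\|\nabla w\|_Q\gtrsim\kappa$. Compactly supported solenoidal fields have mean zero, so $\xi-E\xi$ is a competitor for $w$. For $d\ge3$ its energy is $O(\kappa^2)$.

For $d=2$, let $\nu$ be the normalized indicator of $B_{\eta/16}$ and let $v=G*(\nu\xi)$. On $B$ we have $v=\frac L{4\pi}\xi+O(1)$ and $|\nabla v|\lesssim\eta^{-1}$. Testing the equation for $v$ with $v$ and with $w$ gives
$$\|\nabla v\|_Q^2=\frac L{4\pi}+O(1),\qquad\int_Q\nabla v:\nabla w=-1.$$
Hence $\|\nabla w\|_Q^2\ge4\pi/L-CL^{-2}$. With $\psi=\xi-4\pi v/L$, the competitor $\psi-E\psi$ has energy at most $4\pi/L+CL^{-2}$ outside $B$, and at most $CL^{-2}$ inside. This proves (a) for $d=2$.

*Step 2: pressure.* Let $\psi$ be $\nabla\Delta^{-1}q_\xi$ minus its average on $B$. The field $\varphi=\psi-E\psi$ vanishes on $\eta T$ and has divergence $q_\xi$. It satisfies $\kappa\|\varphi\|_Q+\|\nabla\varphi\|_Q\lesssim\|q_\xi\|_Q$. Testing (1.1) with $\varphi$ gives $\|q_\xi\|_Q\lesssim\kappa$.

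*Step 3: the force on the hole.* Define $F=A\xi+\Delta w-\nabla q_\xi\in H^{-1}(\mathbb T^d)$. It annihilates fields that vanish on $\eta T$. We may therefore replace any test field $\varphi$ by $\langle\varphi\rangle_B+E(\varphi-\langle\varphi\rangle_B)$. This gives
$$|\langle F,\varphi\rangle-A\xi\cdot\langle\varphi\rangle_B|\lesssim\kappa\|\nabla\varphi\|_B.\tag{2.3}$$
In particular, $|\widehat F(k)-A\xi|\lesssim\kappa\eta^{d/2}|k|$.

Let $P_k$ be the orthogonal projection onto $k^\perp$. For $k\ne0$,
$$|\widehat w(k)|=\frac{|P_k\widehat F(k)|}{(2\pi|k|)^2},\qquad|\widehat q_\xi(k)|=\frac{|(\mathrm{Id}-P_k)\widehat F(k)|}{2\pi|k|}.$$
Using Steps 1 and 2 for $|k|>1/\eta$, we obtain
$$\sum_{k\ne0}\Big(|\widehat w(k)|^2+\frac{|\widehat q_\xi(k)|^2}{|k|^2}\Big)\lesssim\sum_{0<|k|\le1/\eta}\Big(\frac{\kappa^4}{|k|^4}+\frac{\kappa^2\eta^d}{|k|^2}\Big)+\eta^2\kappa^2\lesssim\rho^2.$$
This proves the upper bounds for $Z$, $\Phi$ and $h_k$.

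*Step 4: lower bounds.* For small $c_0$ and $|k|\le k_*:=c_0\kappa\eta^{-d/2}$, we have $|\widehat F(k)-A\xi|\le|A\xi|/(4d)$. The average of $P_k$ over signed permutations of $k$ is $(1-1/d)\mathrm{Id}$. Therefore
$$\|Z\xi\|_Q^2\gtrsim\kappa^4\sum_{0<|k|\le k_*}|k|^{-4},\qquad\|q_\xi\|_Q^2\gtrsim\kappa^4\sum_{0<|k|\le k_*}|k|^{-2}.$$
For $\eta$ below a fixed $\eta_0$, these sums are comparable to those in (2.1).

For $\eta\ge\eta_0$ it suffices to bound both norms below by a constant. For the first, use $|Z\xi|=1$ on $\eta T$. For the second, test $F$ with $\nabla(\chi\,\xi\cdot y)$ to get $\int_Qq_\xi\Delta(\chi\,\xi\cdot y)=A\xi\cdot\xi$. This proves (b).

*Step 5: pointwise bounds.* We have $Z\xi=-G*F$ and $q_\xi=-\Theta*F$. Likewise, $\Phi^k\xi_k$ is the convolution of $F$ with a fixed kernel that is smooth off the lattice. Thus (2.3) gives (d). It also gives
$$|\nabla w(y)|+|q_\xi(y)|\lesssim\kappa^2|y|^{1-d}+\kappa\eta^{d/2}|y|^{-d}\qquad(y\in Q,\ |y|\ge9\eta/20).$$
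Multiply by $|y|$ and take the $L^2$ norm over this region. The result is $O(\rho)$. The remaining ball contributes $O(\eta\kappa)$, so (c) follows.

*Step 6: the limit of $M_\eta$ for $d\ge3$.* Let $(v,s)$ be the decaying exterior Stokes flow equal to a unit vector $e$ on $\eta T$. By scaling, its drag is $\kappa^2Me$. Moreover $\int_Q|v|\lesssim\kappa^2$, and $|v|+|\nabla v|+|s|\lesssim\kappa^2$ on $\operatorname{supp}\nabla\chi$. Test $F$ with $\chi v$, and test the exterior equation with $\chi(w-\xi)$. By (d),
$$A\xi\cdot e=-\int\chi\nabla w:\nabla v+O(\kappa^4)=\kappa^2Me\cdot\xi+O(\kappa^4).\qquad∎$$

## 3. A restriction operator consistent to order $\rho$

Call $z\in\mathbb Z^d$ *interior* if $\zeta(\varepsilon z)\ge3d\varepsilon$. In that case $z\in\mathcal I$ and $\theta=1$ on $Q_z$, and we put $Q_z^*=\varepsilon(z+2Q)$. For all other $z$, put $Q_z^*=B(\varepsilon z,4d\varepsilon)$. These sets have bounded overlap. Write $[u]_z=\|\nabla u\|_{Q_z^*}$.

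If $z$ is not interior, a fixed fraction of $Q_z^*$ lies outside $\Omega$. Hence
$$\|u\|_{Q_z^*}\lesssim\varepsilon[u]_z\qquad(u\in H^1_0(\Omega),\ z\text{ not interior}).\tag{3.1}$$
In particular, $\|u-\bar u\|\lesssim\varepsilon\|\nabla u\|$ for $u\in H^1_0(\Omega)$.

Put $\delta=\min(\zeta,\ell)$. For $\varphi\in H^1_0(\Omega^\varepsilon)$, Lemma 4(b), (3.1) and Hardy's inequality give
$$\|\varphi\|_{Q_z}\lesssim\sigma[\varphi]_z,\qquad\ell^{-1}\|\varphi\|\le\|\varphi/\delta\|\lesssim\|\nabla\varphi\|.\tag{3.2}$$
Finally, define $B_z=\varepsilon(z+B)$, $\mathcal B=\bigcup_{z\in\mathcal I}B_z$, and
$$N(u)=\|\nabla u\|+\|\delta\nabla^2u\|,\qquad a(w,r;\varphi)=\int\big(\nabla w:\nabla\varphi-r\operatorname{div}\varphi\big).$$

**Proposition 6.** There are linear maps $R:H^1_0(\Omega)^d\to H^1_0(\Omega^\varepsilon)^d$ and $\Pi:H^1_0(\Omega)^d\to L^2(\Omega^\varepsilon)$ with the following properties. Write $Yu=Ru-u-Z^\varepsilon\bar u$.

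(i) If $\operatorname{div}u=0$ in the holes, then $\operatorname{div}Ru=\operatorname{div}u$.

(ii) For every $z$,
$$\|\nabla Yu\|_{Q_z}+\|\Pi u-q^\varepsilon\cdot\bar u\|_{Q_z}+(\rho\sigma)^{-1}\|Yu\|_{Q_z}\lesssim[u]_z.$$
Also, $\|Yu\|\lesssim\varepsilon(\rho+\eta)N(u)$.

(iii) If $u$ is Lipschitz, then
$$\varepsilon^{-1}\|Yu\|+\|\nabla(Ru-u-\theta Z^\varepsilon u)\|+\|\Pi u-\theta q^\varepsilon\cdot u\|\lesssim\rho\|\nabla u\|_\infty.$$

(iv) For $\varphi\in H^1_0(\Omega^\varepsilon)^d$, the consistency error
$$\mathcal E(u,\varphi)=a(Ru,\Pi u;\varphi)-\int\big(\nabla u:\nabla\varphi+\sigma^{-2}M_\eta u\cdot\varphi\big)$$
satisfies both
$$|\mathcal E(u,\varphi)|\lesssim\sum_z[u]_z[\varphi]_z,\tag{3.3}$$
$$|\mathcal E(u,\varphi)|\lesssim\big(\rho N(u)+\|\nabla u\|_{\mathcal B}\big)\|\nabla\varphi\|.\tag{3.4}$$

*Proof.* Rescale so that the period is $1$. Then $\sigma$ becomes $\kappa^{-1}$, and $\sigma^{-2}M_\eta$ becomes $A=\kappa^2M_\eta$.

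*Construction.* Fix an even mollifier $\omega$ supported in $B_{1/2}$. For a smooth vector field $b$, set
$$(Kb)_i=\partial_j(\Phi^k_{ij}b_k),\qquad\text{that is,}\qquad Kb=Zb+\Phi\nabla b.$$
Skew-symmetry gives $\operatorname{div}Kb=0$. For $z\in\mathcal I$, define
$$b=\theta(\omega*u),\qquad c_z=\langle u-b+\Phi\nabla b\rangle_{B_z},\qquad\psi_z=u-b+\Phi\nabla b-c_z,$$
and put $\beta=\sum_{z\in\mathcal I}\chi(\cdot-z)c_z$. With $E_z$ the translate of $E$, let
$$Ru=u+K(b+\beta)-\sum_{z\in\mathcal I}E_z\psi_z,\qquad\Pi u=q\cdot(b+\beta).$$
On the hole at $z$ we have $Z=-\mathrm{Id}$, so $u+K(b+\beta)=\psi_z$ there. Thus $Ru$ vanishes on the holes, and $\operatorname{div}\psi_z=\operatorname{div}u$ on them. Lemma 4(c) gives (i). On cells with $z\notin\mathcal I$ we have $Ru=u$ and $\Pi u=0$.

*Local bounds.* For $z\in\mathcal I$, put $N_z=[u]_z+\|\delta\nabla^2u\|_{Q_z^*\cap\Omega}$. Then
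$$\|\nabla b\|_{W^{1,\infty}(Q_z)}+\|b-\bar u\|_{L^\infty(Q_z)}+\|u-b\|_{H^1(Q_z)}\lesssim[u]_z,\tag{3.5}$$
$$\|\nabla^2b\|_{L^\infty(Q_z)}+\|u-b\|_{Q_z}+\|u-b\|_{H^2(B(z,9/20))}\lesssim N_z/\delta(z).\tag{3.6}$$
For interior $z$, these follow from Poincaré's inequality on $Q_z^*$. Indeed, convolution with $\omega$ preserves affine functions, and $\delta\asymp\delta(z)$ on $Q_z^*$. For the other $z\in\mathcal I$, they follow from (3.1) and the fact that $\delta\asymp1$ on $B(z,9/20)$.

Since $\psi_z$ has mean zero on $B_z$, Lemmas 4 and 5 and (3.5) give
$$\|\nabla E_z\psi_z\|_{B_z}\lesssim\|\nabla u\|_{B_z}+\rho[u]_z,\qquad|\langle\Phi\nabla b\rangle_{B_z}|\lesssim\frac\rho\kappa[u]_z.\tag{3.7}$$
Estimate $\langle u-b\rangle_{B_z}$ by either inequality in Lemma 4(a), or by the supremum of $|u-b|$. This yields three bounds:
$$|c_z|\lesssim\kappa^{-1}[u]_z,\qquad|c_z|\lesssim\frac\rho\kappa[u]_z+\frac\rho{\kappa^2}\frac{N_z}{\delta(z)},\qquad|c_z|\lesssim\|\nabla u\|_\infty.\tag{3.8}$$

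*Proof of (ii) and (iii).* On $Q_z$, for $z\in\mathcal I$,
$$Yu=Z(b+\beta-\bar u)+\Phi\nabla(b+\beta)-E_z\psi_z.$$
Therefore
$$\|Yu\|_{Q_z}\lesssim\rho([u]_z+|c_z|)+\eta\|\nabla u\|_{B_z},$$
$$\|\nabla Yu\|_{Q_z}+\|\Pi u-q\cdot\bar u\|_{Q_z}\lesssim[u]_z+\kappa|c_z|.$$
The three bounds (3.8), together with (2.2) and $\delta(z)\ge1/2$, give (ii) and the bound on $Yu$ in (iii).

For the rest of (iii), let $m=b+\beta-\theta u$. On $Q_z$,
$$Ru-u-\theta Zu=Zm+\Phi\nabla(b+\beta)-E_z\psi_z,\qquad\Pi u-\theta q\cdot u=q\cdot m.$$
We have $|\nabla m|\lesssim\|\nabla u\|_\infty$ and $\langle m\rangle_{B_z}=\langle\Phi\nabla b\rangle_{B_z}$. Hence
$$|m(y)|\lesssim(|y-z|+\rho/\kappa)\|\nabla u\|_\infty\quad\text{on }Q_z.$$
By Lemma 5(b),(c) and (3.7), both required norms on $Q_z$ are $O(\rho\|\nabla u\|_\infty)$. Sum over the $O(\varepsilon^{-d})$ cells and rescale.

*Proof of (iv).* The field $b_k\varphi$ vanishes on every hole of the full lattice. Use it as a test function in the $k$-th cell equation and sum over $k$:
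$$a(Zb,q\cdot b;\varphi)=\int Ab\cdot\varphi+\int Z\partial_jb\cdot\partial_j\varphi+J,\qquad J=\int(q_k\nabla b_k-\partial_jZ\,\partial_jb)\cdot\varphi.$$
Consequently,
$$\mathcal E(u,\varphi)=J_0+J+\int A(b-u)\cdot\varphi+a(K\beta,q\cdot\beta;\varphi),$$
where
$$J_0=\int Z\partial_jb\cdot\partial_j\varphi+\int\nabla\Big(\Phi\nabla b-\sum_zE_z\psi_z\Big):\nabla\varphi.$$
We estimate the four terms, using $\kappa\|\varphi\|_{Q_z}\lesssim[\varphi]_z$ throughout.

1. By (3.5) and (3.7), $|J_0|\lesssim\sum_{z\in\mathcal I}(\rho[u]_z+\|\nabla u\|_{B_z})[\varphi]_z$.

2. Lemma 5(b) gives $|J|\lesssim\sum_z[u]_z[\varphi]_z$. Alternatively, write $q_k=\operatorname{div}h_k$ and integrate by parts to remove the derivatives from $h_k$ and $Z$. Both have $L^2(Q)$ norm $O(\rho)$, so
$$|J|\lesssim\rho\sum_{z\in\mathcal I}\Big([u]_z[\varphi]_z+N_z\frac{\|\varphi\|_{Q_z}}{\delta(z)}\Big).\tag{3.9}$$

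3. In the third term, a cell with $z\in\mathcal I$ contributes at most $C\kappa^2\min([u]_z,N_z/\delta(z))\|\varphi\|_{Q_z}$. By (3.1), any other cell contributes at most $C\kappa^2[u]_z[\varphi]_z$.

4. On $B(z,9/20)$ we have $(K\beta,q\cdot\beta)=(Zc_z,q\cdot c_z)$. By (1.1) there and Lemma 5(d) elsewhere, $-\Delta K\beta+\nabla(q\cdot\beta)$ is bounded by $C\kappa^2|c_z|$ in the fluid part of $Q_z$. The fourth term is therefore at most $C\sum_z\kappa^2|c_z|\|\varphi\|_{Q_z}$. By (3.8), this is bounded both by $C\sum_z[u]_z[\varphi]_z$ and by a constant times the right side of (3.9).

These estimates prove (3.3). For $z\in\mathcal I$ we have $\|\varphi\|_{Q_z}/\delta(z)\lesssim\|\varphi/\delta\|_{Q_z}$. Cauchy–Schwarz and (3.2) therefore give (3.4). ∎

We record three consequences. First, (ii) and Lemma 5 give
$$\|\nabla Ru\|_{Q_z}+\|\Pi u\|_{Q_z}\lesssim[u]_z+\sigma^{-1}\|u\|_{Q_z}.\tag{3.10}$$

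Second, suppose that $w\in H^1_0(\Omega^\varepsilon)$ is solenoidal and that $|a(w,r;\varphi)|\le S\|\nabla\varphi\|$ for all $\varphi\in H^1_0(\Omega^\varepsilon)$. Then
$$\ell^{-1}\|w\|+\|\nabla w\|+\ell\|r\|_*\lesssim S.\tag{3.11}$$
To bound $w$, test with $w$. To bound $r$, normalize it to have mean zero and extend it by zero. Take a Bogovskii solution of $\operatorname{div}v=r$ in $\Omega$, test with $Rv$, and use (i) and (3.10).

Third, $Z^\varepsilon\bar u$ has mean zero on each cell. Lemma 5(b) and Poincaré's inequality on cells give
$$\|Z^\varepsilon\bar u+v\|\ge c\rho\|\bar u\|-C\varepsilon\|\nabla v\|\qquad(v\in H^1(\Omega)).\tag{3.12}$$

## 4. Proofs of Theorems 1 and 2

**Lemma 7.** If $u\in H^1_0(\Omega)$ is solenoidal and $-\Delta u+\nabla p=g\in L^2(\Omega)$, then
$$N(u)\lesssim\|\nabla u\|+\ell\|g\|,\qquad\|\nabla u\|_{\mathcal B}\lesssim\eta^{d/2}(\|\nabla u\|+\sigma\|g\|).$$

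*Proof.* The interior estimate is $t\|\nabla^2u\|_{B(x,t)}\lesssim\|\nabla u\|_{B(x,2t)}+t\|g\|_{B(x,2t)}$. Square it and sum over a Whitney-type cover with $t=\delta(x)/4$. This gives the first bound.

For the second, rescale to period $1$. On $B(z,1/2)$ write $u=u_1+u_2$, where $u_1$ solves the Stokes system with force $g$ and zero boundary values. Then $\|u_1\|_{H^2}\lesssim\|g\|_{Q_z}$. Interior regularity gives
$$\|\nabla u_2\|_{L^\infty(B(z,2/5))}\lesssim\|\nabla u\|_{Q_z}+\|g\|_{Q_z}.$$
Applying Lemma 4(b) to an $H^1$ extension of $\nabla u_1$, we get
$$\|\nabla u\|_{B_z}\lesssim\eta^{d/2}\big(\|\nabla u\|_{Q_z}+\kappa^{-1}\|g\|_{Q_z}\big).$$
Sum and rescale. ∎

**Proof of Theorem 1.** The energy estimate gives $\|u_B\|\lesssim\ell^2\|f\|$ and $\|\nabla u_B\|\lesssim\ell\|f\|$. Thus $g=f-\sigma^{-2}M_\eta u_B$ satisfies $\|g\|\lesssim\|f\|$.

Next, $\eta^{d/2}\sigma\lesssim\ell(\rho+\varepsilon\eta)$. This is immediate if $\sigma\le1$. Otherwise, note that $\eta^{d/2}\sigma$ equals $\varepsilon\eta$ for $d\ge3$ and is $O(\rho)$ for $d=2$. Lemma 7 now gives
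$$N(u_B)\lesssim\ell\|f\|,\qquad\|\nabla u_B\|_{\mathcal B}\lesssim\ell(\rho+\varepsilon\eta)\|f\|.$$
Subtracting the weak formulations yields
$$a(u^\varepsilon-Ru_B,\ p^\varepsilon-p_B-\Pi u_B;\varphi)=-\mathcal E(u_B,\varphi).$$
Apply (3.4) and (3.11). Together with
$$\|Ru_B-u_B\|\lesssim\rho\|u_B\|+\varepsilon(\rho+\eta)N(u_B)\lesssim\ell^2(\rho+\varepsilon\eta)\|f\|,$$
this proves (1.2). The last inequality uses $\varepsilon\eta/\ell=\max(\varepsilon\eta,\kappa\eta)$.

If $d\le3$, then $\eta\lesssim\rho$. If $\sigma\le1$, then $\varepsilon\eta\le\kappa\eta\lesssim\rho$.

For the lower bound, fix a nonzero solenoidal $u\in C_c^\infty(\Omega)$ and take $f=-\Delta u+\sigma^{-2}M_\eta u$. Then $u_B=u$ and $\|f\|\lesssim\ell^{-2}$. Since $\|\nabla u\|_{\mathcal B}\lesssim\eta^{d/2}$, (3.4) gives $\|\nabla(u^\varepsilon-Ru)\|\lesssim\rho$. Write
$$u^\varepsilon-u=Z^\varepsilon\bar u+(u^\varepsilon-Ru)+Yu.\tag{4.1}$$
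By (3.12) and Proposition 6(iii), $\|u^\varepsilon-u\|\ge(c-C\varepsilon)\rho$. ∎

**Proof of Theorem 2.** Here $\ell\asymp1$. Lemma 7 gives $N(u_0)\lesssim1$, and the Lipschitz bound gives $\|\nabla u_0\|_{\mathcal B}\lesssim\rho$. Put $w=u^\varepsilon-Ru_0$ and $r=p^\varepsilon-p_0-\Pi u_0$. Then
$$a(w,r;\varphi)=-\mathcal E(u_0,\varphi)+\int(\mu M-\sigma^{-2}M_\eta)u_0\cdot\varphi.\tag{4.2}$$
By Lemma 5(a), the matrix in the last term is $(\mu-\sigma^{-2})M+O(\kappa^2)$. Hence $\|\nabla w\|+\|r\|_*\lesssim\rho+\gamma$. Proposition 6(iii) gives (1.3). Since $\|\theta Z^\varepsilon u_0\|\lesssim\rho$, the upper bound in (1.5) follows.

In $\Omega$, the function $1-\theta$ is supported in $O(\varepsilon^{1-d})$ cells, on which $|u_0|\lesssim\varepsilon$. Thus
$$\|(1-\theta)Z^\varepsilon u_0\|_{H^1}+\|(1-\theta)q^\varepsilon\cdot u_0\|\lesssim\kappa\sqrt\varepsilon,$$
which proves (1.4).

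It remains to bound $e=\|u^\varepsilon-u_0\|$ from below. By (4.1) and (3.12),
$$e\ge c\rho-C\varepsilon(\rho+\gamma).\tag{4.3}$$
Since $\int Mu_0\cdot u_0>0$, density provides a solenoidal $\phi\in C_c^\infty(\Omega)$ with $\int Mu_0\cdot\phi\ne0$. Test (4.2) with $R\phi$. We have $\|R\phi-\phi\|\lesssim\rho$ and $\|\nabla R\phi\|\lesssim1$. So the right side is
$$(\mu-\sigma^{-2})\int Mu_0\cdot\phi+O(\rho).$$
Both $w$ and $R\phi$ are solenoidal, so the left side is
$$\int\nabla R\phi:\nabla w=\mathcal E(\phi,w)+\int(-\Delta\phi+\sigma^{-2}M_\eta\phi)\cdot w=O(\rho+\|w\|)=O(\rho+e).$$
Thus $\gamma\lesssim\rho+e$. For small $\varepsilon$, inserting this in (4.3) gives $\rho\lesssim e$, and then $\gamma\lesssim e$. ∎

## 5. Proof of Theorem 3

Let $\Lambda_t=\{x\in\Omega:\zeta(x)<t\}$. Recall the strip inequality $\|v\|_{\Lambda_t}\lesssim\sqrt t\,\|v\|_{H^1}$.

By Lemma 5(a) and regularity for the conormal problem, $\|u_D\|_{H^1}+\|u_D^0\|_{H^1}\lesssim1$. Subtracting the two Darcy problems and testing with $u_D-u_D^0$ gives
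$$\|u_D-u_D^0\|+\|\nabla(p_D-p_D^0)\|\lesssim\kappa^2.\tag{5.1}$$

### Step 1: a cutoff that preserves divergence

Solenoidal cutoffs are used in [BAO]. We need a version for fields with nonzero divergence.

Let $v\in H^1(\Omega)$ satisfy $v\cdot n=0$. We claim that there is $\tilde v\in H^1_0(\Omega)$ such that
$$\operatorname{div}\tilde v=\operatorname{div}v,\qquad\tilde v=v\ \text{ outside }\Lambda_\sigma,\qquad\|\tilde v-v\|+\sigma\|\nabla\tilde v\|\lesssim\sqrt\sigma\|v\|_{H^1}.\tag{5.2}$$

Cover the boundary by graph patches $\Omega_i\subset\Lambda_\sigma$ of diameter comparable to $\sigma$, with bounded overlap and uniform Lipschitz character after rescaling. Choose cutoffs $0\le\phi_i\le1$ that vanish on $\Omega\setminus\Omega_i$, with $|\nabla\phi_i|\lesssim\sigma^{-1}$ and $\sum\phi_i=1$ on $\partial\Omega$.

Since $v\cdot n=0$, we have $\int_{\Omega_i}\operatorname{div}(\phi_iv)=0$. Bogovskii's theorem gives $v_i\in H^1_0(\Omega_i)$ with $\operatorname{div}v_i=\operatorname{div}(\phi_iv)$ and
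$$\sigma^{-1}\|v_i\|+\|\nabla v_i\|\lesssim\|\nabla v\|_{\Omega_i}+\sigma^{-1}\|v\|_{\Omega_i}.$$
By the strip inequality, $\tilde v=v-\sum_i(\phi_iv-v_i)$ satisfies (5.2).

### Step 2: a localized residual bound

For such a field $v$ and for $\varphi\in H^1_0(\Omega^\varepsilon)$, define
$$\begin{aligned}\mathcal F(v,\varphi)&=a(R\tilde v,\Pi\tilde v;\varphi)-\sigma^{-2}\int M_\eta v\cdot\varphi\\&=\mathcal E(\tilde v,\varphi)+\int\nabla\tilde v:\nabla\varphi+\sigma^{-2}\int M_\eta(\tilde v-v)\cdot\varphi.\end{aligned}$$
Call $Q_z$ a *layer cell* if $Q_z^*$ meets $\Lambda_\sigma$. Since $\varepsilon\le\sigma$, there is a fixed $C_1\ge1$ such that $Q_z^*\cap\Omega\subset\Lambda:=\Lambda_{C_1\sigma}$ for all layer cells. For the other cells, $\tilde v=v$ on $Q_z^*\cap\Omega$.

Split the sum (3.3) accordingly. Use (5.2) and the bound $\|\varphi\|_{\Lambda_\sigma}\lesssim\sigma\|\nabla\varphi\|_\Lambda$, which follows from (3.2). This gives
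$$|\mathcal F(v,\varphi)|\lesssim\|v\|_{H^1}\big(\|\nabla\varphi\|+\sigma^{-1/2}\|\nabla\varphi\|_\Lambda\big).\tag{5.3}$$
By (3.10), (5.2) and the strip inequality,
$$\|\nabla R\tilde v\|+\|\Pi\tilde v\|\lesssim\sigma^{-1}\|v\|_{H^1},\qquad\|\nabla R\tilde v\|_\Lambda\lesssim\sigma^{-1/2}\|v\|_{H^1}.\tag{5.4}$$

### Step 3: the velocity

Write $U=\tilde u_D$, and set
$$w=\sigma^{-2}u^\varepsilon-RU,\qquad r=\sigma^{-2}(p^\varepsilon-p_D)-\Pi U.$$
Choose the additive constant in $p^\varepsilon$ so that $r$ has mean zero on $\Omega^\varepsilon$, and extend $r$ by zero. The field $w$ is solenoidal, and
$$a(w,r;\varphi)=-\mathcal F(u_D,\varphi).\tag{5.5}$$
Testing with $w$ gives
$$\|\nabla w\|\lesssim\sigma^{-1/2},\qquad\|w\|\lesssim\sqrt\sigma.\tag{5.6}$$
Proposition 6(ii) gives $\|YU\|\lesssim\rho\sqrt\sigma$. Hence
$$\|\sigma^{-2}u^\varepsilon-u_D-Z^\varepsilon\bar U\|\lesssim\sqrt\sigma,\qquad\|\bar U-u_D\|\lesssim\sqrt\sigma.\tag{5.7}$$
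Since $\|Z^\varepsilon\bar U\|\lesssim\rho$, (5.7) and (5.1) prove (1.6).

### Step 4: the pressure

Assume $r\ne0$. Solve the dual Darcy problem
$$v=M_\eta^{-1}\nabla s,\qquad\operatorname{div}v=r/\|r\|\ \text{ in }\Omega,\qquad v\cdot n=0\ \text{ on }\partial\Omega.$$
Then $\|v\|_{H^1}\lesssim1$. Since $r$ vanishes in the holes, the field $V=R\tilde v$ has divergence $r/\|r\|$.

The field $M_\eta v$ is a gradient and $w$ is solenoidal. Therefore
$$\int\nabla V:\nabla w=\mathcal F(v,w).$$
Testing (5.5) with $V$ now gives
$$\|r\|=\mathcal F(v,w)+\mathcal F(u_D,V).$$
The first term is $O(\sigma^{-1})$ by (5.3) and (5.6). The second is $O(\sigma^{-1})$ by (5.3) and both bounds in (5.4). Thus $\|r\|\lesssim\sigma^{-1}$, and
$$\|p^\varepsilon-p_D\|_*\le\sigma^2(\|r\|+\|\Pi U\|)\lesssim\sigma.$$
Together with (5.1), this proves (1.7).

### Step 5: the weighted estimate

Put $X=\|\nabla(\zeta w)\|$. By (3.2), $\|\zeta w\|\lesssim\sigma X$. It follows that $\|\nabla(\zeta^2w)\|\lesssim X$ and $\|\nabla(\zeta^2w)\|_\Lambda\lesssim\sigma X$. Testing (5.5) with $\zeta^2w$ gives
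$$X^2=\|w\|^2+2\int r\,\zeta\nabla\zeta\cdot w-\mathcal F(u_D,\zeta^2w)\lesssim\sigma+X.$$
Hence $X\lesssim1$ and $\|\zeta w\|\lesssim\sigma$.

It remains to bound $\zeta(RU-u_D-Z^\varepsilon\bar u_D)$. On the layer cells, $\zeta\lesssim\sigma$ and the other factor is bounded in $L^2$. On the remaining cells that factor equals $YU$. By Proposition 6(ii), its norm there is $O(\sigma\|\nabla u_D\|)$. This proves (1.8).

### Step 6: the lower bound for the pressure

Let $g=q^\varepsilon\cdot\bar U$. It vanishes in the holes and has mean zero on every cell. Solve $\operatorname{div}\phi=g$ in $H^1_0(Q_z)$ on each cell, so that $\varepsilon^{-1}\|\phi\|+\|\nabla\phi\|\lesssim\|g\|$. Then $\operatorname{div}R\phi=g$, and (3.10) gives $\|\nabla R\phi\|\lesssim\|g\|$.

Testing (5.5) with $R\phi$ yields $|\int rg|\lesssim\sigma^{-1/2}\|g\|$. Proposition 6(ii) gives $\|\Pi U-g\|\lesssim\sigma^{-1/2}$. Therefore
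$$\sigma^{-2}\int_{\Omega^\varepsilon}(p^\varepsilon-p_D)g\ge\|g\|^2-C\sigma^{-1/2}\|g\|.$$
By Lemma 5(b) and (5.7), $\|g\|\ge c\sigma^{-1}\|u_D\|-C\sigma^{-1/2}$. This proves (1.9).

### Step 7: the lower bound for the velocity

Let $H=\sigma^{-2}u^\varepsilon-u'$. Its trace on $\partial\Omega$ is $-u'$. By (5.4) and (5.6), $\|\nabla H\|_{\Lambda_\sigma}\lesssim\sigma^{-1/2}$. Integration along inward normals gives, for $t\le t_0(\Omega)$,
$$\|H\|_{\Lambda_t}\ge c\sqrt t\,\|H\|_{L^2(\partial\Omega)}-Ct\|\nabla H\|_{\Lambda_t}.$$
Take $t=\lambda\sigma$, with $\lambda$ a sufficiently small multiple of $\tau^2$. Then
$$\|H\|\ge\sqrt\sigma\,(c\tau\sqrt\lambda-C\lambda)\gtrsim\tau^2\sqrt\sigma.\tag{5.8}$$

Next, (5.7) and (3.12), applied with $v=u_D-u'$, give
$$\|H\|\ge c\rho\|u_D\|-C\sqrt\sigma.\tag{5.9}$$
The trace inequality gives $\tau^2\lesssim\|u'\|\,\|u'\|_{H^1}\lesssim\|u'\|$. Also $\|u_D^0\|\lesssim\|u_D\|$, because $\int Mu_D^0\cdot u_D^0=\int M_\eta u_D\cdot u_D^0$. Thus $\|u_D\|\gtrsim\tau^2$ for either choice of $u'$. Combining (5.8) and (5.9) proves (1.10). ∎
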